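\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsfonts,mathrsfs,hyperref}
\usepackage{enumitem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\Pol}{{\rm Pol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Exact determinantal formulas for hyperdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

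\begin{abstract}
Cayley's hyperdeterminant is the eliminant which detects the singular multilinear forms. In boundary format it is an ordinary determinant, but elsewhere exact formulas are rare. For the format $2\times\cdots\times2$, those of Cayley and Schl\"afli stop at four factors. We show that, for any number of factors, this hyperdeterminant is the determinant of one explicit matrix of integer polynomials, with no denominator and no extraneous factor. The same construction covers the formats $n_1\times n_2\times2\times\cdots\times2$, all formats within distance two of the boundary, and the discriminants of arbitrary multidegree on products of projective lines. As with the Sylvester matrix, the corank of our matrices counts solutions. We give a necessary and sufficient numerical condition for a hyperdeterminant to have a formula with this property. We then list the formats which satisfy it, among those which have three factors or have all sides at least four.
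\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $r\ge2$ and $k_1,\ldots,k_r\ge1$, and consider a complex multilinear form $F$ in $r$ groups of variables, the $i$-th group having $k_i+1$ members. Its coefficients make up a tensor of {\it format} $(k_1+1)\times\cdots\times(k_r+1)$. The first partial derivatives of $F$ define a subscheme $\Sing(F)$ of $\PP^{k_1}\times\cdots\times\PP^{k_r}$. Put
\[
K:=k_1+\cdots+k_r\ ,\qquad c:=K-2\max_i k_i\ .
\]
Provided $c\ge0$, the following two properties determine, up to sign, a polynomial $\Det$ in the coefficients of $F$ (see~\cite[Ch. 14]{GKZ}).
\begin{itemize}
\item
{\bf H1:} $\Det(F)=0$ iff $\Sing(F)\neq\varnothing$.
\item
{\bf H2:} $\Det$ has integer coefficients and is irreducible over $\ZZ$.
\end{itemize}
This is the {\it hyperdeterminant} introduced by Cayley~\cite{Cayley}. The formats with $c=0$ are called {\it boundary formats}, and we think of $c$ as the distance to the boundary.

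An eliminant is easy to characterize and hard to write down. For the classical multidimensional resultant, Abdesselam~\cite{Abdesselam} recently gave an explicit and manifestly integral polynomial formula, and he proposed the multigraded setting as a next step. We take up the problem of explicit formulas for the hyperdeterminant, and we ask for the most desirable kind: a single determinant. In boundary format, $\Det$ is a multigraded resultant and such a formula is known~\cite[Ch. 14, Thm. 3.3]{GKZ}. In general, $\Det$ is the determinant of a complex~\cite{GKZ,WeymanTAMS}, hence a ratio of products of determinants. Weyman used his complexes to obtain determinantal expressions in certain three-way formats (see~\cite{WeymanTAMS} and~\cite[Ch. 9]{WeymanBook}). Schl\"afli's method of iterated discriminants~\cite{Schlafli} gives $\Det$ in the formats $n\times n\times2$, $n\times n\times3$ and $2\times2\times2\times2$, but in the other interior formats it is not exact~\cite{WZsing}. See~\cite{Ottaviani,Stagliano} for surveys of the available methods.

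The {\it binary} formats $2\times\cdots\times2$ have received particular attention, notably as a source of entanglement invariants for systems of qubits~\cite{Miyake}. With four factors, $\Det$ already has $2{,}894{,}276$ terms~\cite{HSYY}. The lack of an explicit expression for five or more factors is pointed out in~\cite{Miyake,TsarevW}, and we know of no exact determinantal formula for them in the literature.

In this article we construct an explicit square matrix $M$, whose entries are integer polynomials in the coefficients of $F$, such that $\det M=\pm\Det$. This is done in each of the following formats (Theorem \ref{maintheorem}).
\begin{itemize}
\item
{\bf F1:} $n_1\times n_2\times2\times\cdots\times2$, and in particular every binary format.
\item
{\bf F2:} Every format with $c\le2$, whatever the number of factors.
\item
{\bf F3:} $n\times n\times4$, \ $5\times5\times5$, \ $6\times5\times5$, \ and $3\times3\times3\times3$.
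\end{itemize}
We claim no priority for the three-way cases, which overlap with the work just cited. The construction also applies to forms of arbitrary multidegree on a product of projective lines. There it does for discriminants what Dixon's determinant~\cite{Dixon} does for resultants.

The corank of the Sylvester matrix is the number of common roots of two binary forms. Our matrices have the analogous property: the corank of $M(F)$ is the length of $\Sing(F)$, whenever the latter is finite. We call a determinantal formula with this property {\it faithful}. Some condition of this kind is needed for a converse, if only to discard the $1\times1$ matrix $(\Det)$. We prove that a faithful formula, with arbitrary polynomial entries, exists iff a finite numerical test is passed (Theorem \ref{conversethm}). We then show that, if $r=3$ or if all sides are at least $4$, the list {\bf F1}--{\bf F3} is complete (Theorem \ref{classthm}). For instance, the $n\times n\times n$ hyperdeterminant has a faithful formula iff $n\le5$.

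Here is an outline of the approach. We twist the Koszul complex of the derivatives of $F$ by a line bundle, and push it forward to the space of coefficients. This is Weyman's construction~\cite{WeymanTAMS}, and it produces a single determinant when the outcome has only two terms. For multigraded resultants, the twists which achieve this were studied in~\cite{SturmfelsZ,WZres,DickensteinE}, and the line bundle behind Dixon's formula kills the cohomology of all the intermediate Koszul terms. For discriminants, these terms involve exterior powers of the tangent bundle, and they keep some cohomology. Our starting observation is that this does no harm. With a {\it staircase} twist, the $p$-th projective line passes from $H^0$ to $H^1$ exactly at the $p$-th Koszul term. That term then has cohomology only in degrees $p-1$ and $p$, which is all one needs. For the converse, we show that the cokernel of a faithful matrix is the module of sections of a line bundle on the incidence variety. The latter is a small resolution of the hypersurface $\Det=0$, and this forces the Weyman complex to have two terms.

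In \S\ref{notationsec} we fix the notation and recall Weyman's complex. In \S\ref{termssec} we compute its terms and choose the twists. In \S\ref{formulasec} we write down the matrix, and in \S\ref{binarysec} we look at it in the binary case. The converse is proved in \S\ref{conversesec}, and the classification in \S\ref{classsec}. We close with some open problems in \S\ref{outlooksec}.

\section{Notations, definitions, and basic facts about Weyman complexes}
\label{notationsec}

We write $[r]:=\{1,\ldots,r\}$ and $t_+:=\max(t,0)$. Until the end of \S\ref{binarysec}, we allow $r\ge1$ and arbitrary degrees $d=(d_1,\ldots,d_r)$ with $d_i\ge1$. The {\it multilinear case} is $d=(1,\ldots,1)$. The variables $x_v$ are labeled by the set $\bX$ which is the union of the {\it groups} $\bX_i:=\{(i,j)\ |\ 0\le j\le k_i\}$. We let
\[
Y:=\PP^{k_1}\times\cdots\times\PP^{k_r}\ ,\qquad N:=K+1\ ,\qquad F=\sum_\alpha a_\alpha\ \ux^\alpha\ ,
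\]
where $\ux^\alpha$ runs over the monomials of multidegree $d$, and $\ua=(a_\alpha)$ are the coordinates on the space $V$ of such forms. The incidence variety
\[
Z:=\{(f,y)\in V\times Y\ |\ y\in\Sing(f)\}
\]
is a vector bundle over $Y$, of codimension $N$ in $V\times Y$. Let $\pi:Z\rightarrow V$ be the projection, and $\nabla:=\pi(Z)$. We always assume that $\nabla$ is a hypersurface. Then $Z\rightarrow\nabla$ is birational, by the biduality theorem~\cite[Ch. 1, \S1]{GKZ}. The primitive integer equation of $\nabla$ is the discriminant $\Delta$, which is $\Det$ in the multilinear case.

A {\it faithful determinantal formula} is a square matrix $M$ over $\CC[\ua]$ such that $\det M$ is a nonzero constant multiple of $\Delta$, and such that
\[
{\rm corank}\ M(f)={\rm length}\ \Sing(f)
\]
for all $f\in V$ with $\Sing(f)$ finite.

The following objects are defined over $\Lambda:=\ZZ[1/(d_1\cdots d_r)]$. Let $\cO(e_i)$ be the hyperplane bundle of the $i$-th factor. Let $\cA$ be the quotient of $\bigoplus_{i}\bigoplus_{v\in\bX_i}\cO(e_i)\,\partial_v$ in which the $r$ Euler fields $\frac{1}{d_i}\sum_{v\in\bX_i}x_v\partial_v$ are identified with one another. This is a vector bundle of rank $N$, and the Euler sequences give an extension
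\begin{equation}
0\longrightarrow\cO\longrightarrow\cA\longrightarrow T_Y\longrightarrow0
\label{atiyah}
\end{equation}
of class $\pm c_1(\cO(d))$. By Euler's identity, $\partial_v\mapsto\partial F/\partial x_v$ is a well defined map $\cA(-d)\rightarrow\cO$ on $V\times Y$, and its image is the ideal of $Z$. For a {\it twist} $m\in\ZZ^r$, we put
\[
\cK_p:={\textstyle\bigwedge^p}\cA\otimes\cO(m-pd)\ ,
\]
and we call $p$ the {\it level}. On $V\times Y$, these bundles form a Koszul resolution of $\cO_Z(m)$. Its differential $\delta$ is linear in $\ua$.

To keep track of signs, we introduce Grassmann variables $\eta_v$, $v\in\bX$, which anticommute with each other and with the sections of $\cA$. For a subset $J\subset\bX$ meeting every group, let $U_J\subset Y$ be the affine open set where $x_v\ne0$ for all $v\in J$, and let $\eta_J$ be the ordered product of the corresponding $\eta_v$. Then
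\[
C_p:=\bigoplus_J\Gamma(U_J,\cK_p)\ \eta_J
\]
is the \v{C}ech complex of $\cK_p$ for the product of the standard coverings. The \v{C}ech degree is $q=|J|-r$, and the differential is left multiplication by $\eta:=\sum_v\eta_v$, which anticommutes with $\delta$.

A {\it contraction} is a pair of linear operators $\Pi$, $h$ on each $C_p$, of \v{C}ech degrees $0$ and $-1$, such that
\[
\eta h+h\eta=1-\Pi\ ,\qquad \Pi^2=\Pi\ ,\qquad \eta\Pi=\Pi\eta=h\Pi=\Pi h=h^2=0\ .
\]
The image of $\Pi$ is then a copy of $H^{\ast}(Y,\cK_p)$. Over a field, contractions always exist. Given one, we define free modules over the polynomial ring in $\ua$, and maps between them, by
\begin{equation}
W_j:=\bigoplus_{p-q=j}H^q(Y,\cK_p)[\ua]\ ,\qquad
D:=\sum_{s\ge0}(-1)^s\ \Pi\,\delta\,(h\delta)^s\ :\ W_j\longrightarrow W_{j-1}\ .
\label{Weymaneq}
\end{equation}
The sum is finite because $\delta$ lowers the level. The homological perturbation lemma (see, e.g.,~\cite{Crainic}) says that $(W,D)$ is a complex, and that it is homotopy equivalent to $(\bigoplus_pC_p[\ua],\eta+\delta)$. Hence
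\begin{equation}
H_j(W)=H^{-j}(Z,\cO(m))\ .
\label{homologyeq}
\end{equation}
Moreover, after any specialization of $\ua$, the complex $W$ computes the hypercohomology of the specialized Koszul complex. This is the {\it Weyman complex}~\cite{WeymanTAMS}. See~\cite{GrohZ} for a recent algorithmic construction of its differentials in the setting of resultants. The block of $D$ from level $p'$ to level $p$ vanishes unless $p'>p$, and its entries are homogeneous of degree $p'-p$. Thus $W$ is a minimal graded complex.

We say that the twist $m$ is {\it admissible} if, over $\QQ$, we have $W_j=0$ for all $j\notin\{0,1\}$.

\begin{proposition}\label{twotermprop}
If $m$ is admissible, then the matrix $M$ of $D:W_1\rightarrow W_0$ is a faithful determinantal formula.
\end{proposition}

\noindent{\bf Proof:}
By (\ref{homologyeq}), $D$ is injective with cokernel $H^0(Z,\cO(m))$. This module is supported on $\nabla$, so $M$ is square and $\det M$ is a nonzero constant times a power of $\Delta$. The exponent is the length of the cokernel at the generic point of $\nabla$, which is $1$ by birationality. If $\Sing(f)$ is finite, then $\pi$ is finite over a neighborhood of $f$. The cokernel of $M(f)$ is then $H^0(\Sing(f),\cO(m))$, whose dimension is the length of $\Sing(f)$.
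\qed

\section{The terms of the complex, and the choice of twist}
\label{termssec}

It is convenient to record a twist by the numbers
\[
u_i:=\frac{m_i+k_i+1}{d_i}\ .
\]
Fix a level $p$, and let $t_i:=m_i-pd_i$. Since $\bigwedge^bT_{\PP^k}=\Omega^{k-b}(k+1)$, Bott's formula~\cite[Ch. I, \S1]{OSS} gives the cohomology of $\bigwedge^bT_{\PP^{k_i}}(t_i)$, for $0\le b\le k_i$, as follows.
\begin{itemize}
\item
If $u_i>p$, it lies in degree $0$, and it is nonzero iff $b\ge-t_i$.
\item
If $u_i<p$, it lies in degree $k_i$, and it is nonzero iff $b\le-t_i-k_i-2$.
\item
If $u_i=p$, it is one-dimensional and lies in degree $k_i-b$.
\end{itemize}
In the last case we say that the $i$-th factor is {\it resonant} at level $p$. Let
\[
\kappa=\kappa(p):=\sum_{u_i=p}k_i\ ,\qquad e=e(p):=p-\sum_{u_i<p}k_i\ .
\]
For $0\le s\le\kappa/2$, let $\nu_s$ be the coefficient of $z^s$ in $(1-z)\prod_{u_i=p}(1+z+\cdots+z^{k_i})$. We always have $\nu_0=1$. With at most one resonant factor, the other $\nu_s$ vanish. Finally, let
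\[
\cN_b:=\bigoplus_{\sum b_i=b}\ \bigotimes_{u_i\neq p}H^{\ast}\left(\PP^{k_i},{\textstyle\bigwedge^{b_i}}T(t_i)\right)\ .
\]

\begin{lemma}\label{termslem}
Over $\QQ$, the contribution of level $p$ to the Weyman complex consists, for each $0\le s\le\kappa/2$, of $\nu_s$ copies of $\cN_{p-s}$ in $W_{e-\kappa+s}$, and $\nu_s$ copies of $\cN_{p-\kappa-1+s}$ in $W_{e-s}$.
\end{lemma}

\noindent{\bf Proof:}
From (\ref{atiyah}) we get the exact sequence
\[
0\longrightarrow{\textstyle\bigwedge^{p-1}}T_Y(t)\longrightarrow\cK_p\longrightarrow{\textstyle\bigwedge^{p}}T_Y(t)\longrightarrow0\ .
\]
Its connecting map is, up to sign, contraction with $c_1(\cO(d))$. Let $Y'$ be the product of the resonant factors. The K\"unneth formula gives
\[
H^{\ast}\left(Y,{\textstyle\bigwedge^{b}}T_Y(t)\right)=\bigoplus_{l}\ \cN_{b-\kappa+l}\otimes H^{l}(Y',\Omega^{l})\ ,
\]
where the $l$-th summand lies in degree $p-e+l$. The hyperplane class of a nonresonant factor acts by zero, because that factor has cohomology in a single degree. The connecting map is therefore the Lefschetz operator of $Y'$, tensored with the identity, up to signs. By the hard Lefschetz theorem, this operator has a kernel of dimension $\nu_s$ for $l=\kappa-s$, a cokernel of dimension $\nu_s$ for $l=s$, and no other kernel or cokernel. Taking $b=p$ for the kernel and $b=p-1$ for the cokernel proves the lemma.
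\qed

\medskip
In the multilinear case, the $u_i$ are integers and the lemma becomes a numerical test. Let $c_i:=K-2k_i$ and $m_i^{\ast}:=K-k_i-u_i$, so that
\begin{equation}
m_i+m_i^{\ast}=c_i-1\ .
\label{mmstar}
\end{equation}
For $p\in\ZZ$, we define
\begin{align*}
\ell_i(p)&:=(p-m_i)_+=(k_i+1-u_i+p)_+\ , &
\lambda(p)&:=p-\sum_{u_i>p}\ell_i(p)\ ,\\
\ell_i^{\ast}(p)&:=(N-p-m_i^{\ast})_+=(k_i+1+u_i-p)_+\ , &
\rho(p)&:=N-p-\sum_{u_i<p}\ell_i^{\ast}(p)\ .
\end{align*}

\begin{proposition}\label{criterionprop}
In the multilinear case, $m$ is admissible iff the following hold for all $p\in\ZZ$, and all $0\le s\le\kappa/2$ with $\nu_s\ne0$.
\begin{enumerate}[label=(\Roman*)]
\item
If $s\le\lambda(p)$ and $\kappa+1-s\le\rho(p)$, then $e-\kappa+s\in\{0,1\}$.
\item
If $\kappa+1-s\le\lambda(p)$ and $s\le\rho(p)$, then $e-s\in\{0,1\}$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:}
The allowed exterior degrees are $\ell_i(p)\le b_i\le k_i$ if $u_i>p$, and $0\le b_i\le k_i-\ell_i^{\ast}(p)$ if $u_i<p$. These intervals are nonempty. Adding them, we see that $\cN_{p-b}\ne0$ iff $b\le\lambda(p)$ and $\kappa+1-b\le\rho(p)$. Now apply Lemma \ref{termslem}.
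\qed

\medskip
The conditions are vacuous unless $0\le p\le N$. They do not change when $u_i$ moves within $u_i\le-k_i-1$, or within $u_i\ge N+k_i+1$. So the existence of an admissible twist is a finite check.

\begin{proposition}\label{twistprop}
Let $K_i:=k_1+\cdots+k_i$. The following twists are admissible, and in each of them the $u_i$ are distinct.
\begin{enumerate}[label=(\alph*)]
\item
Suppose that every factor has $k_i=1$, or $k_i=2$ and $d_i\ge2$, except possibly the first and the last, which may have any dimension if their degree is $1$. Take $u_i=K_i$ if $k_i=1$, and $u_i=K_i-1/d_i$ if $k_i=2$ and $d_i\ge2$. Take $u_1=K_1$ for an exceptional first factor, and $u_r=K_{r-1}+1$ for an exceptional last factor.
\item
In the multilinear case with $c\le2$, put a largest factor last. Take $u_i=K_i$ for $i<r$, and $u_r=K_{r-1}+1$.
\item
In the multilinear case, take
\[
\begin{array}{c|c|c|c|c}
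(k_1,\ldots,k_r) & (k,3,k) & (4,4,4) & (4,5,4) & (2,2,2,2)\\ \hline
(u_1,\ldots,u_r) & (k,k+2,k+4) & (5,6,9) & (5,7,9) & (3,4,5,6)
\end{array}
\]
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:}
Only $s=0$ occurs in Lemma \ref{termslem}. The levels $0$ and $N$ are nonresonant, with $e=0$ and $e=1$ respectively, so they are harmless. We begin with two observations about the ends.

Suppose $d_1=1$, $u_1=k_1$, and the other $u_i$ are larger. For $p<k_1$, the first factor requires $b_1\ge p+1$, so there is no contribution. For $p=k_1$, there is $\cN_p$ in $W_0$, while $\cN_{p-\kappa-1}=\cN_{-1}=0$. Thus the levels $p\le k_1$ are harmless.

Suppose $d_r=1$, $u_r=K_{r-1}+1$, and the other $u_i$ are smaller. For $p>u_r$, we have $b_r\le p-K_{r-1}-2$. Hence $\sum b_i\le p-2$, and there is no contribution. For $p=u_r$, there is $\cN_{p-\kappa-1}$ in $W_1$, while $\cN_p=0$ because $p>K_{r-1}$. Thus the levels $p>K_{r-1}$ are harmless.

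In case (a), there remain the levels $K_{i-1}<p\le K_i$ of the nonexceptional factors. If $k_i=1$, then $\kappa=e=1$, and the contributions are in $W_0$ and $W_1$. If $k_i=2$, the two levels are nonresonant, with $e=1$ and $e=0$.

In case (b), we have $m_r=c$. Let $i<r$, and $p=K_{i-1}+e$ with $1\le e\le k_i$. The last factor alone gives $\lambda(p)\le c\le2$. If $e=k_i$, then (I) holds, and (II) can only apply when $k_i=1$, in which case it holds. If $e<k_i$, the level is nonresonant. Either $e=1$, or else $\ell_i(p)=e+1\ge3$ and $\lambda(p)<0$.

For $(k,3,k)$, the levels $k+1$ and $k+3$ are nonresonant with $e=1$ and $e=0$. At level $k+2$ we have $\kappa=\lambda=\rho=3$, so there is no contribution.

For the last three formats, level $1$ is nonresonant with $e=1$, and $\lambda(p)<0$ for $2\le p<u_1$. At $p=u_1$ we have $\lambda=0$ and $e-\kappa=1$. The remaining levels are as follows.
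\begin{itemize}
\item
For $(4,4,4)$, we have $(\kappa,\lambda,\rho)=(4,4,3)$ at level $6$. We have $\rho<0$ at level $7$ and at the levels $p\ge10$. Level $8$ has $\kappa=e=0$, and level $9$ has $(\kappa,e,\rho)=(4,1,1)$.
\item
For $(4,5,4)$, we have $\lambda(6)<0$, and $(\kappa,\lambda,\rho)=(5,4,4)$ at level $7$.
\item
For $(2,2,2,2)$, we have $(\kappa,e,\lambda)=(2,2,1)$ at level $4$.
\end{itemize}
In the last two cases, the higher levels follow from the symmetry $p\mapsto N-p$, $u_i\mapsto N-u_i$, which exchanges (I) and (II).
\qed

\section{The formula}
\label{formulasec}

We now assume that the $u_i$ are distinct, and we build an explicit contraction over $\Lambda$. Let $\theta_v:=x_v\partial_v$. Let $E$ be the $\Lambda$-module spanned by the $\theta_v$, subject to the relations which say that $\frac1{d_i}\sum_{v\in\bX_i}\theta_v$ is independent of $i$. Call $B\subset\bX$ a {\it base} if it contains one entire group, and all but one element of every other group. The corresponding $\theta_v$ form a basis of $E$.

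Over the torus, the sections of $\cK_p$ are the sums of terms $\ux^w\omega$, where $\omega\in\bigwedge^pE$ and $\ux^w$ is a Laurent monomial of multidegree $m-pd$. The Koszul differential is
\begin{equation}
\delta=\sum_\alpha a_\alpha\ \ux^\alpha\ \iota_\alpha\ ,
\label{deltaeq}
\end{equation}
where $\iota_\alpha$ is the odd derivation such that $\iota_\alpha(\theta_v)=\alpha_v$ and $\iota_\alpha(\eta_v)=0$.

The set $\{v\ |\ w_v=-1\}$ can contain the group $\bX_i$ only if $u_i=p$. So it contains at most one group, and it lies in a base. Let $B(w)$ be the lexicographically first such base. A {\it cell} is a triple $(p,w,S)$, with $w$ as above, $S\subset B(w)$ and $|S|=p$. It stands for the section $\ux^w\theta_S$, where $\theta_S$ is the ordered exterior product. Its {\it polar set} is
\[
\Pol:=\{v\in S\ |\ w_v\le-2\}\ \cup\ \{v\in\bX\backslash S\ |\ w_v\le-1\}\ ,
\]
and we write $\Pol_i:=\Pol\cap\bX_i$.

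\begin{lemma}\label{basislem}
The cells of level $p$ with $\Pol\subset J$ form a $\Lambda$-basis of $\Gamma(U_J,\cK_p)$.
\end{lemma}

\noindent{\bf Proof:}
The module is graded by $w$. Since $\cK_p$ is locally free, a section over the torus extends to $U_J$ iff it is regular at the generic points of the divisors $x_v=0$, for $v\notin J$. Fix such a $v$, a base $B$ containing it, and a local equation $t=x_v/x_{v'}$ with $v'\neq v$ in the same group. At that generic point, $\theta_v/t$ and the other $\theta$'s indexed by $B$ generate $\cA$. There are $N$ of them, so they form a frame. Hence, for $\omega\neq0$, the section $\ux^w\omega$ is regular there iff $w_v\ge0$, or $w_v=-1$ and $\theta_v\wedge\omega=0$. Since $B(w)$ contains every $v$ with $w_v=-1$, the lemma follows by expanding $\omega$ in the $\theta_S$.
\qed

\medskip
So $C_p$ has the basis $\ux^w\theta_S\eta_J$, where $J$ contains $\Pol$ and meets every group. With $J_i:=J\cap\bX_i$, we define operators $\Pi_i$ and $h_i$ on these basis elements by the following rules. The derivatives are odd, and they act from the left.
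\begin{itemize}
\item
If $\Pol_i=\bX_i$, then $\Pi_i=1$ and $h_i=0$.
\item
If $\varnothing\ne\Pol_i\ne\bX_i$, then $\Pi_i=0$ and $h_i=\partial/\partial\eta_v$, where $v$ is the first element of $\bX_i\backslash\Pol_i$.
\item
If $\Pol_i=\varnothing$ and $|J_i|\ge2$, then $\Pi_i=0$ and $h_i=\partial/\partial\eta_{(i,0)}$.
\item
If $\Pol_i=\varnothing$ and $|J_i|=1$, then $h_i=0$. The operator $\Pi_i$ replaces $\eta_{(i,0)}$ by $\sum_{v\in\bX_i}\eta_v$, and it replaces $\eta_{(i,j)}$ by $0$ for $j\neq0$.
\end{itemize}
We then put
\begin{equation}
\Pi:=\Pi_1\cdots\Pi_r\ ,\qquad h:=\sum_{i=1}^r\Pi_1\cdots\Pi_{i-1}\,h_i\ .
\label{contractioneq}
\end{equation}
A cell is {\it pure} if each $\Pol_i$ is either empty or all of $\bX_i$. To a pure cell we attach the element
\[
\ux^w\,\theta_S\ \prod_{i=1}^r\left\{
\begin{array}{cl}
\eta_{\bX_i} & {\rm if}\ \Pol_i=\bX_i\\
\sum_{v\in\bX_i}\eta_v & {\rm if}\ \Pol_i=\varnothing
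\end{array}\right\}\ ,\qquad\text{of \v{C}ech degree}\quad q=\sum_{\Pol_i=\bX_i}k_i\ .
\]
There are finitely many of these, and they form a basis of the image of $\Pi$. We can now state our main theorem.

\begin{theorem}\label{maintheorem}
Consider one of the twists in Proposition \ref{twistprop}. Let $M$ be the matrix of the operator
\[
\Pi\,\delta-\Pi\,\delta h\delta+\Pi\,\delta h\delta h\delta-\cdots
\]
given by (\ref{deltaeq}) and (\ref{contractioneq}), with columns indexed by the pure cells with $q=p-1$, and rows indexed by the pure cells with $q=p$. Then $M$ is square, its entries are forms of degree at most $N$ in $\Lambda[\ua]$, and it is a faithful determinantal formula. Moreover, $\det M/\Delta$ is a unit of $\Lambda$.

In particular, in the formats {\bf F1}, {\bf F2} and {\bf F3}, the matrix $M$ has entries in $\ZZ[\ua]$, and
\[
\det M=\pm\,\Det\ .
\]
\end{theorem}

\noindent{\bf Proof:}
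By Lemma \ref{basislem}, $C_p$ is a direct sum of subcomplexes indexed by cells. Each of them is the tensor product, over $i$, of the spans of the $\eta_{J_i}$ with $\Pol_i\subset J_i\neq\varnothing$. On the $i$-th tensor factor, the differential is multiplication by $\eta^{(i)}:=\sum_{v\in\bX_i}\eta_v$. For $v\in\bX_i$, the anticommutator of $\eta^{(i)}$ and $\partial/\partial\eta_v$ is the identity. It follows, in each of the four cases, that $\eta^{(i)}h_i+h_i\eta^{(i)}=1-\Pi_i$. The other identities required of a contraction are immediate for $(\Pi_i,h_i)$. Odd operators belonging to different groups anticommute, so
\[
\eta h+h\eta=\sum_{i=1}^r\Pi_1\cdots\Pi_{i-1}(1-\Pi_i)=1-\Pi\ ,
\]
and $(\Pi,h)$ is a contraction over $\Lambda$. Thus $M$ is the differential in (\ref{Weymaneq}). By Propositions \ref{twotermprop} and \ref{twistprop}, it is a faithful determinantal formula.

Since $\Delta$ is primitive, the constant $\det M/\Delta$ lies in $\Lambda$. Take a prime number which does not divide $d_1\cdots d_r$, and an algebraically closed field of that characteristic. By Bertini's theorem, some form $f$ over this field has $\Sing(f)=\varnothing$. Its Koszul complex is exact, so $M(f)$ is invertible. Hence that prime does not divide $\det M/\Delta$.
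\qed

\begin{remark}
Let $f_0,\ldots,f_b$ be forms of the same multidegree on $(\PP^1)^s$, with $s\ge2$ and $0\le b\le s$. The discriminant of $\sum_it_if_i$ on $\PP^b\times(\PP^1)^s$ vanishes iff the $f_i$ have a common zero at which their differentials are dependent. Case (a) of Proposition \ref{twistprop} makes it a single determinant for every $b$. For $b=s$ this eliminant is the resultant, and for $b=0$ it is the discriminant of one form.
\end{remark}

\section{The binary case}
\label{binarysec}

As a warm-up, take $r=k_1=1$ and $F=a_0x_0^2+a_1x_0x_1+a_2x_1^2$. Here $u_1=1$ and $m_1=0$. There is one row, $\eta_0+\eta_1$, and one column, $x_0^{-2}x_1^{-2}\theta_0\theta_1\eta_0\eta_1$. Applying $\delta$ to the column gives
\[
\left(2a_0\,x_1^{-2}\theta_1+a_1\,x_0^{-1}x_1^{-1}(\theta_1-\theta_0)-2a_2\,x_0^{-2}\theta_0\right)\eta_0\eta_1\ .
\]
Applying $h$ then gives $(a_1x_0^{-1}x_1^{-1}\theta_1-2a_2x_0^{-2}\theta_0)\eta_0$, plus terms in $\eta_1$ which $\Pi\delta$ will discard. We find $M=(4a_0a_2-a_1^2)$, as expected.

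We turn to the hyperdeterminant of format $2\times\cdots\times2$, with $r\ge2$ factors. The staircase is $u_i=i$, that is,
\[
m=(-1,0,1,\ldots,r-2)\ .
\]
Only the levels $1\le p\le r$ contribute, so the entries of $M$ have degree at most $r-1$. At level $p$ we have
\[
\sum_b\dim\cN_b\ z^b=\prod_{j=1}^{p-1}\left((j+1)+(j-1)z\right)\ \times\ \prod_{j=1}^{r-p}\left((j-1)+(j+1)z\right)\ .
\]
By Lemma \ref{termslem}, the coefficient of $z^p$ is the number of rows of level $p$, and that of $z^{p-2}$ is the number of columns. The columns of level $p$ are as numerous as the rows of level $r+1-p$. The degree of $\det M$ is the sum of the levels of the columns, minus that of the rows. This gives the following table.
\[
\begin{array}{c|l|c|c}
r & \text{rows of levels }1,2,\ldots & \text{order of }M & \deg\det M\\ \hline
3 & 2 & 2 & 4\\
4 & 4,\ 12 & 16 & 24\\
5 & 12,\ 40,\ 12 & 64 & 128\\
6 & 48,\ 160,\ 184,\ 24 & 416 & 880\\
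7 & 240,\ 784,\ 1192,\ 560,\ 72 & 2848 & 6816
\end{array}
\]
The last column agrees with the known degrees of $\Det$~\cite[Ch. 14, Cor. 2.10]{GKZ}. The same count for the formats $5\times5\times5$, $6\times5\times5$ and $3\times3\times3\times3$ gives matrices of orders $850$, $670$ and $297$. Their determinants have the correct degrees $2150$, $3480$ and $1269$.

\begin{remark}
Over $\QQ$, one may let several factors resonate together, and this can make the matrix smaller. For $r=5$, take all $u_i=3$. Then $\lambda(2)<0$ and $\rho(4)<0$. At level $3$ we have $\kappa=5$ and $\lambda=\rho=3$, so there is no contribution. There remain $32$ rows of level $0$ and $16$ of level $5$, as well as $16$ columns of level $1$ and $32$ of level $6$. Thus, up to a constant, the $2\times2\times2\times2\times2$ hyperdeterminant is a $48\times48$ determinant, in which a $32\times32$ block of sextics is bordered by linear forms.
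\end{remark}

\section{The converse}
\label{conversesec}

From now on we are in the multilinear case, and we work over $\CC$.

\begin{theorem}\label{conversethm}
A hyperdeterminant has a faithful determinantal formula iff its format has an admissible twist, i.e., iff some $u\in\ZZ^r$ satisfies the conditions of Proposition \ref{criterionprop}.
\end{theorem}

One direction is Proposition \ref{twotermprop}. For the other, we may leave aside the formats {\bf F1} and {\bf F2}. If $K-k_i-k_j\le2$ for some $i\ne j$, then either all the other factors are lines, or $r=3$ and $c\le2$. So we assume, for the rest of this section, that
\begin{equation}
K-2k_i\ge3\quad{\rm and}\quad K-k_i-k_j\ge3\qquad\text{for all }i\neq j\ .
\label{roomeq}
\end{equation}
In particular $r\ge3$. Let $n:=\dim V$. The singular locus of $\nabla$ was studied in detail by Weyman and Zelevinsky~\cite{WZsing}. We prove directly the two facts we need.

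\begin{lemma}\label{smalllem}
If $\pi$ has fibers of dimension $\varphi\ge1$ over a subvariety of codimension $\gamma$ in $\nabla$, then $\gamma\ge2\varphi+1$.
\end{lemma}

\noindent{\bf Proof:}
For $\varnothing\neq I\subset[r]$, let $Z_I$ be the set of triples $(f,y,y')$ such that $y,y'\in\Sing(f)$, and $y$, $y'$ differ exactly in the factors indexed by $I$. Choose coordinates in which $y$ and $y'$ are coordinate points. They then correspond to two positions in the tensor, at Hamming distance $|I|$. Being singular at such a point means that the $N$ entries within distance $1$ of its position vanish. The two sets of entries share $\epsilon$ elements, where $\epsilon=0$ if $|I|\ge3$, $\epsilon=2$ if $|I|=2$, and $\epsilon=k_i+1$ if $I=\{i\}$. Hence $Z_I$ is a vector bundle over an irreducible base, and
\[
\dim Z_I=K+\sum_{i\in I}k_i+n-2N+\epsilon=n-2+\epsilon-\sum_{i\notin I}k_i\ .
\]
By (\ref{roomeq}),
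\begin{equation}
\dim Z_{[r]}=n-2\ ,\qquad \dim Z_I\le n-3\quad\text{for }I\ne[r]\ .
\label{ZIeq}
\end{equation}
Counting pairs of distinct points in the fibers gives $n-1-\gamma+2\varphi\le n-2$.
\qed

\begin{lemma}\label{nodecusplem}
Let $f$ be a general point of an irreducible subvariety $T$ of codimension one in $\nabla$. Either $\nabla$ is smooth at $f$, or $\Sing(f)$ has length two and $\nabla$ is, analytically near $f$, the product of a smooth germ and an ordinary node or cusp.
\end{lemma}

\noindent{\bf Proof:}
By Lemma \ref{smalllem}, $\Sing(f)$ is finite. By generic smoothness, each $y\in\Sing(f)$ follows $f$ when $f$ moves in $T$. Differentiating $f(y)=0$, we see that every form tangent to $T$ at $f$ vanishes at $y$. Since $T$ has codimension two in $V$, the points of $\Sing(f)$ lie on a line in the Segre embedding. By (\ref{ZIeq}), any two of them differ in all factors, so the line through them is not contained in $Y$. As $Y$ is cut out by quadrics, $\Sing(f)$ has at most two points.

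The Hessian at a singular point ranges over the space $\mathscr{H}$ of symmetric $K\times K$ matrices with zero diagonal blocks of sizes $k_1,\ldots,k_r$. Its kernel is that of the differential of $\pi$, so the general element of $\mathscr{H}$ is nondegenerate. A singular point $y$ with nondegenerate Hessian contributes a smooth branch of $\nabla$, whose tangent hyperplane consists of the forms vanishing at $y$. This settles the case of one nondegenerate point.

\smallskip
\noindent{\bf 1st remaining case:} there are two points $y$, $y'$.

\smallskip
By (\ref{ZIeq}), the triple $(f,y,y')$ is general in $Z_{[r]}$. The entries of the Hessian at $y$ are the tensor entries at distance two from $y$. For $r\ge4$, being singular at $y'$ puts no constraint on them. For $r=3$, it says that three given vectors, one in each block, are pairwise orthogonal. All $k_i$ are then at least $3$, so any nondegenerate Hessian satisfies this after a change of bases in the blocks. Both points are therefore nondegenerate, and $\nabla$ has two transverse smooth branches.

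\smallskip
\noindent{\bf 2nd remaining case:} there is one point $y$, and its Hessian $H$ is degenerate.

\smallskip
Then $(f,y)$ is general in a component of the divisor $\det H=0$ of $Z$. Let $v=(v_1,\ldots,v_r)$ be a vector whose nonzero blocks are those indexed by $I\neq\varnothing$. The cokernel of $H\mapsto Hv$ is dual to the space of $w$ such that $v_i\otimes w_j+w_i\otimes v_j=0$ for all $i\ne j$. Its dimension is $\epsilon'=0$ if $|I|\ge3$, $\epsilon'=1$ if $|I|=2$, and $\epsilon'=k_i$ if $I=\{i\}$. So the pairs $(H,[v])$ with $Hv=0$ and given $I$ form a variety of dimension
\[
\dim\mathscr{H}-1+\epsilon'-\sum_{i\notin I}k_i\ .
\]
This is $\dim\mathscr{H}-1$ for $I=[r]$, and it is smaller otherwise, by (\ref{roomeq}). Our Hessian thus has a one-dimensional kernel, spanned by a vector $v$ with no zero block. Since $r\ge3$, the cubic part of $f$ at $y$, whose coefficients are general, does not vanish on $v$. So $f$ has an $A_2$ singularity. The family $V$ unfolds it versally, because it contains the constants and the local linear functions. Hence $\nabla$ is a cusp times a smooth germ.
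\qed

\medskip
\noindent{\bf Proof of Theorem \ref{conversethm}:}
Let $M$ be a faithful determinantal formula, and let $\mathscr{M}$ be its cokernel. Let $A:=\CC[\ua]/(\Det)$, with normalization $\widetilde{A}$. The module $\mathscr{M}$ has projective dimension one over $\CC[\ua]$, so it is a maximal Cohen-Macaulay $A$-module. It has rank one because $\det M$ is reduced. We may thus see it as a fractional ideal, equal to the intersection of its localizations at the primes $\mathfrak{p}$ of height one.

We first show that $\mathscr{M}$ is an $\widetilde{A}$-module. It is enough to consider the primes $\mathfrak{p}$ where $A$ is singular. There, by Lemma \ref{nodecusplem}, the quotient $\widetilde{A}_{\mathfrak{p}}/A_{\mathfrak{p}}$ has length one, and faithfulness says that $\mathscr{M}_{\mathfrak{p}}$ needs two generators. The ring $\widetilde{A}_{\mathfrak{p}}$ is a semilocal principal ideal domain containing $\CC$. So a general linear combination $b$ of generators of $\mathscr{M}$ satisfies $\widetilde{A}_{\mathfrak{p}}\mathscr{M}=\widetilde{A}_{\mathfrak{p}}b$. Then $A_{\mathfrak{p}}\subsetneq b^{-1}\mathscr{M}_{\mathfrak{p}}\subset\widetilde{A}_{\mathfrak{p}}$, and the second inclusion must be an equality.

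Thus $\mathscr{M}$ is a divisorial fractional ideal of $\widetilde{A}$. By Lemma \ref{smalllem} and Zariski's main theorem, $Z\rightarrow{\rm Spec}\,\widetilde{A}$ is an isomorphism outside sets of codimension at least two on both sides. Since ${\rm Pic}\,Z={\rm Pic}\,Y=\ZZ^r$, we get
\[
\mathscr{M}\simeq H^0(Z,\cO(m))
\]
for some twist $m$. Let $W$ be its Weyman complex.

We next show that $H^i(Z,\cO(m))=0$ for $i>0$. If not, let $\mathfrak{q}\subset\CC[\ua]$ be a minimal prime of the union of the supports of these modules. The fiber of $\pi$ over $\mathfrak{q}$ has some dimension $\varphi\ge1$, and $\mathfrak{q}$ has height at least $2\varphi+2$, by Lemma \ref{smalllem}. Over the residue field of $\mathfrak{q}$, we have a Koszul complex on $N$ local equations whose zero locus has codimension $K-\varphi$ in $Y$. Its homology sheaves lie in degrees $0,\ldots,\varphi+1$, and their supports have dimension at most $\varphi$. So its hypercohomology lies in homological degrees $-\varphi,\ldots,\varphi+1$. Consequently $W_{\mathfrak{q}}$ is homotopy equivalent to a free complex concentrated in these degrees.

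By (\ref{homologyeq}), $W$ has no homology in positive degrees. There is thus a map from the two-term free resolution of $\mathscr{M}_{\mathfrak{q}}$ to the above complex which is an isomorphism on $H_0$. Its cone is a free complex in degrees $-\varphi,\ldots,\varphi+1$, and its homology is nonzero and of finite length. But over a regular local ring, the length of such a complex is at least the dimension of the ring. This follows from the acyclicity lemma~\cite{PeskineS} and the Auslander-Buchsbaum formula. We get $2\varphi+1\ge2\varphi+2$, which is absurd.

The minimal graded complex $W$ therefore has homology only in degree $0$, so it is the minimal free resolution of $H^0(Z,\cO(m))$. That module has projective dimension one, and hence $m$ is admissible.
\qed

\begin{remark}
The proof assumes neither homogeneity nor equivariance of $M$. Of faithfulness, it only uses that $M(f)$ has corank at least two when $\Sing(f)$ has length two.
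\end{remark}

\section{The classification of formats}
\label{classsec}

\begin{theorem}\label{classthm}
Suppose that $r=3$, or that all sides $k_i+1$ are at least $4$. Then the hyperdeterminant has a faithful determinantal formula iff $c\le2$, or the format is, up to reordering, $n\times n\times4$, $5\times5\times5$ or $6\times5\times5$.
\end{theorem}

The existence part is contained in Theorem \ref{maintheorem}. If $r=3$ and some $k_i\le2$, then $c\le2$. By Theorem \ref{conversethm}, we can therefore assume throughout this section that $u$ is admissible, and that
\[
k_i\ge3\ ,\qquad c_i\ge3\qquad\text{for all }i\ .
\]
In particular $r\ge3$. The theorem will follow from Propositions \ref{threeprop} and \ref{fourprop} below.

Let $g(p):=e(p)-\kappa(p)=p-\sum_{u_i\le p}k_i$, so that $e(p)=g(p-1)+1$. Both $g$ and $e$ increase by at most one at each step. The {\it symmetry} $p\mapsto N-p$, $u_i\mapsto N-u_i$ preserves admissibility. It exchanges $m$ with $m^{\ast}$, $\ell$ with $\ell^{\ast}$, $\lambda$ with $\rho$, and $g$ with $1-e$.

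Call a level $p$ {\it left} if $\lambda(p)<0$, or if $\kappa(p)>0$ and $\lambda(p)\le\kappa(p)$. A resonant factor has $\ell_i(p)=k_i+1$, so a left level satisfies
\begin{equation}
\sum_{u_i\ge p}\min(k_i,\ell_i(p))\ge p\ ,\qquad\sum_{u_i\ge p}\ell_i(p)>p\ .
\label{lefteq}
\end{equation}
{\it Right} levels are defined by symmetry.

\begin{lemma}\label{starlem}
If $e(p)\ge2$, then $p$ is left or $\rho(p)<0$. If $g(p)\le-1$, then $p$ is right or $\lambda(p)<0$. Moreover,
\begin{equation}
\sum_i(2-m_i)_+\ge3\ ,\qquad\sum_i(2-m_i^{\ast})_+\ge3\ .
\label{endeq}
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
Suppose $e\ge2$ and $\rho\ge0$. Condition (II) with $s=0$ gives $\lambda\le\kappa$. We always have $\lambda+\rho\ge\kappa+1$. So if $\lambda=\kappa=0$, then $\rho\ge1$ and (I) fails. Hence $p$ is left. The first inequality in (\ref{endeq}) is clear if some $m_i<0$. Otherwise all $u_i\ge4$, so $e(2)=2$, $\kappa(2)=0$ and $\rho(2)\ge0$. Then $\lambda(2)<0$, which is the inequality. The rest follows by symmetry.
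\qed

\begin{proposition}\label{threeprop}
If $r=3$, then $(k_1,k_2,k_3)$ is, up to reordering, $(k,k,3)$, $(4,4,4)$ or $(5,4,4)$.
\end{proposition}

\noindent{\bf Proof:}
We write $\{i,j,l\}=[3]$. The hypothesis gives $|k_i-k_j|\le k_l-3$. If $k_l=3$, this is the first format. So we assume that all three dimensions are at least $4$.

\smallskip
\noindent{\bf 1st case:} all the numbers $m_i$, $m_i^{\ast}$ are nonnegative.

\smallskip
By (\ref{mmstar}), each factor contributes at most $2$ to the total of the two sums in (\ref{endeq}). So each contributes exactly $2$, and both sums equal $3$. The number of factors with $m_j=m_j^{\ast}=1$ is then odd. Such a factor has $c_j=3$, and there is only one, since $c_i+c_j=2k_l\ge8$. We can thus assume that $m_i=0$, $m_j=m_j^{\ast}=1$ and $m_l^{\ast}=0$. Then $k_j=k_i+k_l-3$ and $m_l=2k_i-4$. The level $q:=k_i+2$ satisfies $u_i<q<\min(u_j,u_l)$, $e(q)=2$ and $\rho(q)\ge0$. Hence $\lambda(q)=1-(6-k_i)_+$ is negative, and $k_i=4$. By symmetry $k_l=4$, and so $k_j=5$.

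\smallskip
In the remaining cases we can assume, by symmetry, that $m_l^{\ast}<0$. Then $m_l\ge c_l\ge3$ and $u_l>k_i+k_j$. By (\ref{endeq}), we can label the other two factors so that either $m_i<0$, or $m_i=0$ and $m_j\in\{0,1\}$. Put $q:=k_i+2$ and $p:=k_i+k_j-1$, so that $q<p<u_l$.

\smallskip
\noindent{\bf 2nd case:} $m_i<0$.

\smallskip
Here $u_i<q$ and $m_i^{\ast}\ge c_i$. If $u_j\ge q$, then $e(q)=2$ and $\rho(q)\ge0$, so (\ref{lefteq}) gives
\[
\ell_j(q)>\min(k_i+2,c_l)\ge3\ .
\]
As $p-q=k_j-3$, this forces $u_j\le p$. Symmetrically, $u_j\le p$ implies $\ell_j^{\ast}(p)>\min(k_l+2,c_i)$ and $u_j\ge q$. So both inequalities hold, and
\[
k_j+5=\ell_j(q)+\ell_j^{\ast}(p)\ge2+\min(k_i+2,c_l)+\min(k_l+2,c_i)\ .
\]
The sum of the two minima is one of $k_i+k_l+4$, $k_j+k_l+2$, $k_i+k_j+2$, $2k_j$. Each of these is at least $k_j+4$, which is a contradiction.

\smallskip
\noindent{\bf 3rd case:} $m_i=0$ and $m_j\in\{0,1\}$.

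\smallskip
Now $u_i,u_j<p$, $g(p)=-1$ and $\lambda(p)\ge0$. So $\rho(p)<0$, that is,
\[
(k_i-k_j+3)_++(k_j-k_i+m_j+3)_+\ge k_l+3\ .
\]
Each term is at most $k_l+1$, so both are positive and $6+m_j\ge k_l+3$. Hence $m_j=1$, $k_l=4$, $|k_i-k_j|\le1$ and $m_l\ge k_i+k_j-4$.

If $k_j\ge k_i$, then $e(q)=2$ and $\rho(q)\ge0$, so $q$ is left. For $k_j=k_i+1$ this is impossible, since $\kappa(q)=0$ and $\lambda(q)\ge1-(5-k_i)_+\ge0$. For $k_j=k_i$ it says that $\min(q,m_l)\le k_i$, so $k_i=4$ and we get $(4,4,4)$. Finally, if $k_j=k_i-1$, then $u_i=u_j=k_j+2$. At that level, $\kappa=2k_j+1$, $e=k_j+2$, $\lambda\ge k_j$ and $\rho=k_j+4$. For $s=k_j-2$ we have $\nu_s=1$ and $e-\kappa+s=-1$, so (I) fails.
\qed

\begin{proposition}\label{fourprop}
The case $r\ge4$ does not occur.
\end{proposition}

\noindent{\bf Proof:}
Suppose $r\ge4$. A {\it cut} is an integer $Q$ with $g(Q)=0$, so the factors with $u_i\le Q$ have total dimension $Q$. A cut is a {\it rise} if no $u_i$ equals $Q+1$, in which case $e(Q+2)=2$. It is a {\it return} if no $u_i$ equals $Q$, in which case $g(Q-1)=-1$.

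A {\it left cut} is a rise for which $Q+2$ is left, or a return with $\lambda(Q-1)<0$. A {\it right cut} is a return for which $Q-1$ is right, or a rise with $\rho(Q+2)<0$. The level $Q+2$ or $Q-1$ used in these definitions is a {\it witness}. By Lemma \ref{starlem}, every rise or return is a left cut or a right cut.

Let $P$ be the largest left cut with $0<P<K$, or $P=0$ if there is none. Let $P'$ be the smallest right cut with $P<P'<K$, or $P'=K$ if there is none. No rise or return lies strictly between $P$ and $P'$. This is the only use we make of extremality, so the symmetry remains available. Let $\bL$ be the set of factors with $u_i\le P$, taken to be empty if $P=0$. Let $\bR$ be the set of those with $u_i>P'$, taken to be empty if $P'=K$. Let $\bM$ be the set of remaining factors. The total dimensions of $\bL$, $\bM$, $\bR$ are $P$, $\mu:=P'-P\ge3$, and $P^{\ast}:=K-P'$. Put
\[
\xi_j:=P+2-m_j=P+3+k_j-u_j\ ,\qquad\zeta_j:=P^{\ast}+2-m_j^{\ast}=u_j+k_j+2-P'\ .
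\]
By (\ref{mmstar}),
\begin{equation}
\xi_j+\zeta_j=2k_j+5-\mu=P+P^{\ast}+5-c_j\le P+P^{\ast}+2\ .
\label{xizeta}
\end{equation}

\smallskip
\noindent{\bf 1st step:} we show that
\begin{equation}
\sum_{j\in\bM}(\xi_j)_+\ge P+3\ ,\qquad\sum_{j\in\bM}(\zeta_j)_+\ge P^{\ast}+3\ .
\label{mideq}
\end{equation}

\smallskip
The first inequality holds when the sum is taken over $\bM\cup\bR$. This follows from (\ref{endeq}) if $P=0$, from (\ref{lefteq}) if the witness is $P+2$, and from $\sum_{j\notin\bL}(\xi_j-3)_+\ge P>0$ if the witness is $P-1$. Likewise, the second inequality holds with a sum over $\bL\cup\bM$. By symmetry, it suffices to rule out $\xi_l>0$ for $l\in\bR$.

Assume such an $l$ exists, and let $p'$ be a witness for $P'$. From $u_l>P'$ we get $P^{\ast}\ge k_l\ge\mu-1$, and even $P^{\ast}\ge\mu$ if $P'$ is a rise. Consider the sum of the $\min(k_j,\ell_j^{\ast}(p'))$ over $\bL\cup\bM$. If $p'=P'-1$, it is at least $P^{\ast}+2>\mu$. If $p'=P'+2$, it is at least $P^{\ast}\ge\mu$, while $\bM$ contributes less than $\mu$. In both cases some $i\in\bL$ has $\ell_i^{\ast}(p')>0$, and hence $\zeta_i>0$. By the symmetric argument, $P$ has a witness $p$, and $\ell_j(p)>0$ for some $j\in\bR$.

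For $j\in\bR$ we have $\ell_j(p)\le(k_j-(P'-p))_+$, where $P'-p\ge1$. So $\bR$ contributes at most $P^{\ast}-(P'-p)$ at level $p$, with equality only if $|\bR|=1$. Since $\bM\cup\bR$ contributes at least $p$, we get the first of the two symmetric inequalities
\[
\sum_{j\in\bM}\min(k_j,\ell_j(p))\ge\mu+P-P^{\ast}\ ,\qquad
\sum_{j\in\bM}\min(k_j,\ell_j^{\ast}(p'))\ge\mu+P^{\ast}-P\ .
\]
Both sums are at most $\mu$, so equality holds throughout. Then $|\bL|=|\bR|=1$, and $p'-1\le u_j\le p+1$ for $j\in\bM$. This gives $\mu-3\le p'-p\le2$, so $|\bM|=1$ and $r=3$. This contradiction proves (\ref{mideq}).

\smallskip
\noindent{\bf 2nd step:} we locate the factors which contribute to (\ref{mideq}).

\smallskip
For $j\in\bM$, the definitions give
\begin{equation}
g(u_j)=3-\xi_j-\sum_{\substack{i\in\bM\backslash\{j\}\\ u_i\le u_j}}k_i\ ,\qquad
e(u_j)=\zeta_j-2+\sum_{\substack{i\in\bM\backslash\{j\}\\ u_i\ge u_j}}k_i\ .
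\label{geeq}
\end{equation}
Let $z$ be the least level such that the $(\xi_j)_+$ with $j\in\bM$, $u_j\le z$ add up to at least $3$. Let $z'$ be the greatest level such that the $(\zeta_j)_+$ with $j\in\bM$, $u_j\ge z'$ add up to at least $3$. By (\ref{geeq}), $g(z)\le0$. Equality requires that exactly one $j\in\bM$ has $u_j\le z$, and that $\xi_j=3$. Symmetrically, $g(z'-1)\ge0$, with the corresponding equality case.

Suppose $z<z'$. Between $z$ and $z'-1$, the function $g$ cannot step from $-1$ to $0$, or from $0$ to $1$, as this would give a return or a rise strictly between $P$ and $P'$. So $g$ vanishes on that interval. Since no $k_i$ equals $1$, we get $z'=z+1$. Hence $\bM=\{j,l\}$ with $\xi_j=\zeta_l=3$, and $\xi_l+\zeta_j=4$ by (\ref{xizeta}). Now (\ref{mideq}) reads $(\xi_l)_+\ge P$ and $(\zeta_j)_+\ge P^{\ast}$. Since $P+P^{\ast}\ge6$, one of $P$, $P^{\ast}$ must vanish, say $P^{\ast}$. Then $\xi_l+\zeta_l\ge P+3$, which contradicts (\ref{xizeta}).

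So $z'\le z$. We consider the nonempty sets
\[
I:=\{j\in\bM\ |\ u_j\ge z,\ \xi_j>0\}\ ,\qquad I':=\{j\in\bM\ |\ u_j\le z',\ \zeta_j>0\}\ .
\]

\smallskip
\noindent{\bf 3rd step:} we rule out the existence of distinct $i\in I$ and $j\in I'$.

\smallskip
For such a pair, $u_j\le u_i$ and
\[
2\le\xi_i+\zeta_j=5-(\mu-k_i-k_j)-(u_i-u_j)\ .
\]
Suppose first that $\bM=\{i,j\}$. The four numbers $\xi_i,\zeta_i,\xi_j,\zeta_j$ add up to $10$, whereas their positive parts add up to at least $P+P^{\ast}+6\ge12$. So one of them is negative, and by symmetry we can assume it is $\zeta_i$. Then $\zeta_j\ge P^{\ast}+3$, hence $\xi_i\le2$, hence $\xi_j\ge P+1$. This contradicts (\ref{xizeta}).

Otherwise $\bM=\{i,j,t\}$, with $k_t=3$, $\xi_i=\zeta_j=1$ and $u_i=u_j=z=z'$. We have $\xi_t\le2$, by the definition of $z$ if $u_t<z$, and because $\xi_t\le\xi_i$ if $u_t\ge z$. Likewise $\zeta_t\le2$. Also $\xi_t+\zeta_t=11-\mu\le2$. Hence $(\xi_t)_++(\zeta_t)_+\le2$. Moreover, (\ref{xizeta}) gives $\xi_j+\zeta_i=2$. If these last two numbers are nonnegative, the total of the sums in (\ref{mideq}) is at most $6$. This is too small, since $P+P^{\ast}\ge3$. If one of them is negative, say $\zeta_i$, the total is at most $\xi_j+\zeta_j+3\le P+P^{\ast}+5$. This is again too small.

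\smallskip
\noindent{\bf 4th step:} we rule out $I=I'=\{i\}$.

\smallskip
Here $z=z'=u_i$. The other factors contribute at most $2$ to each sum in (\ref{mideq}), so $\xi_i\ge P+1$ and $\zeta_i\ge P^{\ast}+1$. By (\ref{xizeta}), these are all equalities. Hence
\[
m_i=m_i^{\ast}=1\ ,\qquad z=k_i+2\ ,\qquad K=2k_i+3\ .
\]
Furthermore, the factors of $\bM$ before $z$ contribute exactly $2$ to the first sum, and those after $z$ contribute exactly $2$ to the second. By (\ref{geeq}), we have $g(z)\le-1$ and $e(z)\ge2$. We also have $e(u_l)\ge0$, for an earliest $l\in\bM$ with $u_l>z$ and $\zeta_l>0$. There is thus a least $p\ge z$ with $g(p)=-1$, and $p<u_l$. Let $q\le z$ be the greatest level with $e(q)=2$.

Let $\sigma$ be the total dimension of the factors $t\ne i$ with $q\le u_t\le p$. Then $p=q+k_i+\sigma-3$. The factors after $p$ have total dimension $K-p-1\ge3$, which amounts to $z-q\ge\sigma$. Since $\rho(q)\ge N-q-(q-2)>0$, the level $q$ is left. As $\ell_i(q)=q-1$, the inequality (\ref{lefteq}) gives
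\[
\sum_{t\ne i,\ u_t\ge q}\ell_t(q)\ge2\ .
\]
We now bound the terms of this sum.
\begin{itemize}
\item
If $u_t>p$, then $\ell_t(q)\le(k_t+3-k_i)_+=0$, because $r\ge4$ implies $k_t\le K-k_i-6=k_i-3$.
\item
If $z\le u_t\le p$, then $\ell_t(q)\le(k_t+1-\sigma)_+$. This is at most $1$, and it vanishes unless $t$ is the only factor counted in $\sigma$.
\item
If $q\le u_t<z$, then $g(u_t)\ge2$ by the maximality of $q$. So $\ell_t(q)\le(1-\sigma')_+$, where $\sigma'$ is the total dimension of the other factors $j$ with $q\le u_j\le u_t$.
\end{itemize}
At most one term is nonzero, and that term is at most $1$. This is the final contradiction.
\qed

\section{Outlook}
\label{outlooksec}

When $r\ge4$ and some side is $2$ or $3$, Theorem \ref{conversethm} decides each format by a finite computation, but we have not turned it into a closed list. In that range we do not claim that {\bf F1}--{\bf F3} is exhaustive. A more delicate question is whether faithfulness can be dropped from Theorem \ref{classthm}, and replaced by the requirement that the matrix has order at least two and entries without constant term. One would have to control the rank one Cohen-Macaulay modules which are locally free along the nodes or the cusps of $\nabla$. Our argument says nothing about them.

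Expanding the determinant in Theorem \ref{maintheorem} expresses every coefficient of a binary hyperdeterminant as a signed sum over permutations and chains of cells. This is the kind of expression sought in~\cite{Abdesselam} for resultants. It would be interesting to understand its cancellations. It would also be good to have an invariant-theoretic description of the blocks of $M$, starting with the block of sextics for five binary factors.

\begin{thebibliography}{99}

\bibitem{Abdesselam}
A. Abdesselam, A combinatorial formula for the coefficients of multidimensional resultants. arXiv preprint, 2024.

\bibitem{Cayley}
A. Cayley, On the theory of linear transformations. Cambridge Math. J. {\bf 4} (1845).

\bibitem{Crainic}
M. Crainic, On the perturbation lemma, and deformations. arXiv:math/0403266.

\bibitem{DickensteinE}
A. Dickenstein and I. Z. Emiris, Multihomogeneous resultant formulae by means of complexes. J. Symbolic Comput. {\bf 36} (2003), 317--342.

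\bibitem{Dixon}
A. L. Dixon, The eliminant of three quantics in two independent variables. Proc. London Math. Soc. {\bf 7} (1908), 49--69.

\bibitem{GKZ}
I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, Boston, 1994.

\bibitem{GrohZ}
F. Groh and M. Zach, Computing $A$-resultants via direct images. arXiv:2602.14657.

\bibitem{HSYY}
P. Huggins, B. Sturmfels, J. Yu and D. S. Yuster, The hyperdeterminant and triangulations of the $4$-cube. Math. Comp. {\bf 77} (2008), 1653--1679.

\bibitem{Miyake}
A. Miyake, Classification of multipartite entangled states by multidimensional determinants. Phys. Rev. A {\bf 67} (2003), 012108.

\bibitem{OSS}
C. Okonek, M. Schneider and H. Spindler, {\it Vector Bundles on Complex Projective Spaces}. Birkh\"auser, Boston, 1980.

\bibitem{Ottaviani}
G. Ottaviani, Introduction to the hyperdeterminant and to the rank of multidimensional matrices. arXiv:1301.0472.

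\bibitem{PeskineS}
C. Peskine and L. Szpiro, Dimension projective finie et cohomologie locale. Publ. Math. IH\'ES {\bf 42} (1973), 47--119.

\bibitem{Schlafli}
L. Schl\"afli, \"Uber die Resultante eines Systemes mehrerer algebraischer Gleichungen. Denkschr. Kaiserl. Akad. Wiss., Math.-Naturwiss. Classe {\bf 4} (1852), 1--74.

\bibitem{Stagliano}
G. Staglian\`o, A package for computations with sparse resultants. arXiv:2010.00286.

\bibitem{SturmfelsZ}
B. Sturmfels and A. Zelevinsky, Multigraded resultants of Sylvester type. J. Algebra {\bf 163} (1994), 115--127.

\bibitem{TsarevW}
S. P. Tsarev and T. Wolf, Hyperdeterminants as integrable discrete systems. arXiv:0903.3864.

\bibitem{WeymanTAMS}
J. Weyman, Calculating discriminants by higher direct images. Trans. Amer. Math. Soc. {\bf 343} (1994), 367--389.

\bibitem{WeymanBook}
J. Weyman, {\it Cohomology of Vector Bundles and Syzygies}. Cambridge University Press, 2003.

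\bibitem{WZres}
J. Weyman and A. Zelevinsky, Determinantal formulas for multigraded resultants. J. Algebraic Geom. {\bf 3} (1994), 569--597.

\bibitem{WZsing}
J. Weyman and A. Zelevinsky, Singularities of hyperdeterminants. Ann. Inst. Fourier {\bf 46} (1996), 591--644.

\end{thebibliography}

\end{document}
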